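# Zero Tests in Networks with Shared Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study safety problems for networks with shared counters, in which arbitrarily many identical finite-state processes increment, decrement, and test common counters. *Reachability* asks whether some process can get to a final state, and *Synchronization* asks whether all processes can. Roupin and Sangnier showed that both problems are undecidable in general, and decidable with one counter or without zero tests. They left open whether undecidability persists for a fixed number of counters. We determine the answer for every number.

With two counters, *Reachability* can be solved in polynomial time, although it is undecidable for a single process. The algorithm also handles any number of additional counters that are never tested. It combines a normal form for runs with a fixed-point computation on supports. *Synchronization*, in contrast, is undecidable with two counters. The proof lets the processes supply a primal and a dual solution of a linear program that simulates a Minsky machine. With three counters, *Reachability* becomes undecidable as well.

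## 1 Introduction

A parameterized system runs an unknown number of copies of one program, and its verification has to account for all these numbers at once. The difficulty depends on how the copies interact. When no process is distinguished as a leader, verification is often much cheaper than for a fixed number of processes [10]. The reason is that whatever one process does, others can imitate.

Networks with shared counters were recently introduced by Roupin and Sangnier [16]. All processes execute the same finite automaton. Each step increments a counter, decrements it, tests it for zero, or is internal. The counters start at zero. A test and a subsequent update are separate steps, so the processes cannot elect a leader. *Reachability* asks whether, for some number of processes, one of them can reach the final state. *Synchronization* asks whether all of them can be there at the same time.

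Roupin and Sangnier solve both problems in polynomial time for protocols with one counter and for protocols without zero tests. They also prove both undecidable in general. Their reduction needs $m+4$ counters to simulate a Minsky machine with $m$ edges, and they leave open whether a fixed number of counters suffices [16, Section 3]. In particular, no case with $k\ge 2$ counters was settled.

Our contribution is to settle all these cases. *Reachability* is decidable exactly up to two counters, and *Synchronization* is decidable only for one. What matters is the number of counters that are tested. *Reachability* is P-complete with at most two tested counters, and *Synchronization* is P-complete with at most one, where the number of untested counters is arbitrary. These classes contain both decidable classes of [16]. The undecidability results use no untested counters.

The algorithm for two tested counters rests on the following observation. Up to repetitions, the tests in a run alternate between the two counters. A run can therefore be overlaid with a delayed copy of itself. Together with a dimension argument, this shows that polynomially many alternations suffice. Between alternations, runs have a normal form in which the set of occupied states first grows and finally shrinks. The resulting constraints can be solved in polynomial time.

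Overlaying is also the obstacle to undecidability. Two runs that end together can be added, which rules out a direct simulation of branching instructions. We show that two counters can still force all processes into lockstep and impose linear equations on their numbers. Linear programming duality turns these equations into a certificate for the run of a Minsky machine.

### Related Work

The closest work is [16], discussed above. Its reduction already builds barriers by moving tokens between two counters. In our barrier, processes also carry signed weights, and we need a different argument for its correctness. For threshold automata with decrements, undecidability was shown in [13], using steps that test and update atomically.

Our algorithm uses several known techniques. Linear programming for leaderless networks goes back to German and Sistla [10]. Normal forms with a growing prefix and a shrinking suffix, together with greatest fixed points, were used for broadcast networks by Fournier [8] and by Chini, Meyer, and Saivasan [3]. Similar arguments apply to continuous Petri nets [9] and to structural cyclicity [6]. Linear constraints with implications between supports were studied by Blondin and Haase [2]. Lemmas 3 and 4 adapt these ideas. The bound on alternations in Lemma 6 uses the stabilization of reachable subspaces, familiar from linear control theory.

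Our undecidability proof is related to linear equations over polynomials with nonnegative coefficients. Over $\mathbb N[X]$, systems of such equations are undecidable by a reduction from Hilbert's tenth problem [15], while a single homogeneous equation can be solved in polynomial time [5]. Our constraints are invariant under scaling, so we cannot exploit integrality. Simulating machines by piecewise linear maps is standard [1], and evaluating circuits by linear programs goes back to [4]. For shared memory with a finite domain, see [7].

## 2 Networks with Shared Counters

We use the model of [16]. A *protocol* is a tuple $\mathcal P=(Q,C,q_{in},q_f,E)$. Here $Q$ is a finite set of states, $C$ is a finite set of counters, and $q_{in}\neq q_f$ are the initial and the final state. The set $E$ consists of edges $(q,op,q')$, where $op$ is the internal action $\tau$ or one of $\mathsf{inc}(c)$, $\mathsf{dec}(c)$, $\mathsf{zero}(c)$ with $c\in C$. A counter $c$ is *tested* if some edge carries $\mathsf{zero}(c)$.

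A *configuration* with $n\ge1$ processes assigns a state to each process and a natural number to each counter. In a step, one process follows an edge from its current state. The operation $\mathsf{inc}(c)$ adds one to $c$. The operation $\mathsf{dec}(c)$ subtracts one and requires $c>0$. The operation $\mathsf{zero}(c)$ requires $c=0$ and changes no counter. We call it a *$c$-test*. A *run* is a finite sequence of steps.

A configuration is *initial* if all processes are in $q_{in}$ and all counters are zero. It is *reachable* if some run leads to it from an initial configuration, with any number of processes.

The tests of a run form a subsequence of its steps. A *block* is a maximal group of consecutive members of this subsequence that test the same counter. If only two counters are tested, the blocks alternate between them.

We write $\operatorname{supp}v$ for the set of nonzero coordinates of a vector $v$, $e_i$ for a unit vector, and $\mathbf 1$ for the all-ones vector. Vectors are compared componentwise.

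## 3 Reachability

We begin with the problem of bringing one process to the final state.

> *Reachability*
> **Input:** A protocol $\mathcal P$.
> **Question:** Is there a reachable configuration with some process in $q_f$?

**Theorem 1.** *Reachability is P-complete for protocols with at most two tested counters. In particular, it is in P for protocols with two counters.*

Throughout the section, the tested counters are among $x$ and $y$. Since the number of processes is not fixed, we may move rational amounts of them.

Let $P$ be the disjoint union of $Q$ and $C$. A *marking* is a vector in $\mathbb Q_{\ge0}^P$. The marking of a configuration records the number of processes in each state and the value of each counter.

The *transitions* are the edges of $\mathcal P$ and an extra transition $\mathit{new}$. For an edge $t=(q,op,q')$, let $\mathit{pre}(t)=e_q$ and $\mathit{post}(t)=e_{q'}$. We add $e_c$ to $\mathit{pre}(t)$ if $op=\mathsf{dec}(c)$, and to $\mathit{post}(t)$ if $op=\mathsf{inc}(c)$. Further, $\mathit{pre}(\mathit{new})=0$ and $\mathit{post}(\mathit{new})=e_{q_{in}}$. There is a step $m\to m'$ if
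$$m=\alpha\cdot \mathit{pre}(t)+d,\qquad m'=\alpha\cdot \mathit{post}(t)+d$$
for a transition $t$, a rational $\alpha>0$, and a marking $d$. If $t$ is a $c$-test, we also require $m(c)=0$. We use the terms run and block for these steps as well.

**Lemma 2.** *If $m$ is the marking of a reachable configuration, then $0\to^*m$. If $0\to^*m$ and $m\ne0$, then a positive multiple of $m$ is the marking of a reachable configuration.*

*Proof.* For the first claim, create all processes with $\mathit{new}$ and replay the run with $\alpha=1$.

For the second, multiply the run by a common denominator of its coefficients $\alpha$. A step with integer $\alpha$ splits into $\alpha$ steps with coefficient one. This also holds for tests, because they change no counter. Move all occurrences of $\mathit{new}$ to the front. There is at least one since $m\neq0$. The remaining steps form a run from an initial configuration. ∎

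We describe runs by constraints. A *system* has finitely many variables ranging over $\mathbb Q_{\ge0}$. Its constraints are homogeneous linear equations with integer coefficients and *implications* $u\Rightarrow v$, meaning that $u>0$ entails $v>0$. The zero vector is a solution, and solutions are closed under sums and positive multiples. Systems can be analyzed by a greatest fixed-point computation.

**Lemma 3.** *Given a system, one can compute in polynomial time the set of variables that are positive in some solution.*

*Proof.* Start with the set $U$ of all variables and repeat the following two operations until $U$ is stable.

1. Keep only the variables that are positive in some nonnegative solution of the equations with support in $U$. This takes one linear program per variable, and linear programs can be solved in polynomial time [12].
2. Remove each $u$ for which there is an implication $u\Rightarrow v$ with $v\notin U$.

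Every iteration but the last removes a variable. The support of every solution of the system stays inside $U$. At the end, the sum of the witnesses from the first operation satisfies the equations and has support exactly $U$. By the second operation, it also satisfies the implications. ∎

A system *defines* a relation $R$ on markings if it has two disjoint tuples of variables, the input and the output, whose values in the solutions are exactly the pairs in $R$. Such a relation is *additive*: it contains $(0,0)$ and is closed under sums and positive multiples. To define the composition $R;R'$, we take disjoint copies of the two systems and equate the first output with the second input.

Next we turn to iteration. Let $I\subseteq P$, and let $R$ be an additive and reflexive relation on the markings with support in $I$. Then $R$ is invariant under translation: $m\,R\,m'$ implies $(m+d)\,R\,(m'+d)$ for each such marking $d$. We let $R^\sharp$ borrow resources on coordinates that are positive before and after the step:
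$$m\;R^\sharp\;m'\quad\text{if}\quad (m+d)\;R\;(m'+d)\ \text{ for a marking $d$ with }\operatorname{supp}d\subseteq\operatorname{supp}m\cap\operatorname{supp}m'.$$
The following lemma is our normal form. A short prefix enlarges the support, one step of $R^\sharp$ does the bulk of the work, and a short suffix reduces the support.

**Lemma 4.** *We have $R^*=(R^\sharp)^{2|P|+1}$. Hence a system for $R^*$ can be computed in polynomial time from a system for $R$.*

*Proof.* Choosing $d=0$ gives $R\subseteq R^\sharp$. To show $R^\sharp\subseteq R^*$, let $d$ witness $m\,R^\sharp\,m'$. By the condition on supports, there is an integer $K\geq1$ with $d\le(K-1)\min(m,m')$. Put $m_j=((K-j)m+jm')/K$. For $0\le j<K$, the vector
$$r_j=\big((K-1-j)m+jm'-d\big)/K$$
is nonnegative. Moreover, $m_j=(m+d)/K+r_j$ and $m_{j+1}=(m'+d)/K+r_j$. Scaling and translation give $m_j\,R\,m_{j+1}$, and so $m\,R^*\,m'$.

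For the other inclusion, let $m_0\,R\,m_1\,R\cdots R\,m_k$, and let $S$ be the union of the supports of these markings.

We first build the prefix. Start with $u=m_0$ and consider $j=1,\dots,k$ in turn. Before stage $j$, the support of $u$ will be $\bigcup_{i<j}\operatorname{supp}m_i$. If it contains $\operatorname{supp}m_j$, put $\varepsilon_j=0$. Otherwise, choose a rational $0<\varepsilon_j\le\frac12$ with $\varepsilon_jm_{j-1}\le u/2$ and replace $u$ by $u-\varepsilon_jm_{j-1}+\varepsilon_jm_j$. This is a step of $R$. It keeps the old support and adds $\operatorname{supp}m_j$, so it happens at most $|P|$ times. We obtain
$$u=m_0+\sum_j\varepsilon_j(m_j-m_{j-1}),\qquad \operatorname{supp}u=S,\qquad m_0\;R^{|P|}\;u.$$
The same construction, applied to the inverse relation from $m_k$, yields coefficients $0\le\delta_j\le\frac12$ and
$$v=m_k-\sum_j\delta_j(m_j-m_{j-1}),\qquad \operatorname{supp}v=S,\qquad v\;R^{|P|}\;m_k.$$

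Put $\kappa_j=1-\varepsilon_j-\delta_j\ge0$ and $d=\sum_j\kappa_jm_{j-1}$. Then $\sum_j\kappa_jm_j=d+v-u$, so additivity gives $d\;R\;(d+v-u)$. Translating by $u$ gives $(u+d)\,R\,(v+d)$. Since $\operatorname{supp}d\subseteq S$, we have $u\,R^\sharp\,v$. This proves the equality.

A system for $R^\sharp$ consists of one copy of the system for $R$ and $O(|P|)$ further variables, equations, and implications. Composing $2|P|+1$ copies defines $R^*$. ∎

We apply the lemma to the parts of a run that test at most one counter. Write $m\,R_0\,m'$ if a run without tests leads from $m$ to $m'$. For $c\in\{x,y\}$, write $m\,R_c\,m'$ if $m(c)=m'(c)=0$ and $m'$ is reached from $m$ by a run whose tests are all $c$-tests. A *round* passes through one block for each counter:
$$\Phi_x=R_0;R_y;R_0;R_x,\qquad \Phi_y=R_0;R_x;R_0;R_y.$$

**Lemma 5.** *Systems for $R_0$, $R_c$, and $\Phi_c$ can be computed in polynomial time. A marking $m$ with $m(c)=0$ satisfies $0\to^*m$ if and only if $0\;\Phi_c^k\;m$ for some $k\ge1$.*

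*Proof.* Let $S_0$ consist of the pairs
$$\Big(d+\sum_t\alpha_t\,\mathit{pre}(t),\ \ d+\sum_t\alpha_t\,\mathit{post}(t)\Big),$$
where $d$ is a marking, $\alpha_t\ge0$, and $t$ ranges over the transitions that are not tests. This relation is reflexive and defined by linear equations. It contains every step that is not a test. Each of its pairs is realized by taking the transitions one after another. So $R_0=S_0^*$, and Lemma 4 gives a system for it.

Define $S_c$ in the same way, with $t$ ranging over the $c$-tests and with $d(c)=0$. Let $S'_c$ be the restriction of $S_c;R_0$ to outputs in which $c$ is zero. This relation is additive and reflexive on the markings with support in $P\setminus\{c\}$. Cutting a run before each of its tests shows $R_c=(S'_c)^*$. A second application of Lemma 4 gives a system for $R_c$, and composition gives one for $\Phi_c$.

For the second claim, assume $c=x$. Every round is realized by a run. Conversely, take a run from $0$ to $m$ with $m(x)=0$. Insert a dummy $y$-test at its start and a dummy $x$-test at its end. The blocks now alternate as $y,x,\dots,y,x$. The part of the run from the first to the last test of a block belongs to $R_y$ or $R_x$. The parts between blocks belong to $R_0$. ∎

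It remains to bound the number of rounds. Lemma 4 does not apply here, because rounds are not reflexive. A marking in which a tested counter is positive cannot just wait for a round to pass. The empty marking can wait, however, and this is enough to control supports.

**Lemma 6.** *Let $\Phi$ be defined by a system with $s$ variables, and let $K=(s+1)^2$. If $0\;\Phi^k\;m$ for some $k\geq 1$, then $0\;\Phi^K\;m'$ for some $m'$ with $\operatorname{supp}m\subseteq\operatorname{supp}m'$.*

The idea is to find a long interval in which no new variable becomes positive. If negative values are allowed, linear algebra shortens this interval. Adding a large multiple of the original sequence then removes the negative values.

*Proof.* A *chain* of length $k$ is a sequence $w_0=0,w_1,\dots,w_k$ of solutions in which the input of $w_t$ equals the output of $w_{t-1}$. These equalities and the equations of the system can be written together as
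$$Aw_t+Bw_{t-1}=0\qquad(1\le t\le k)\tag{1}$$
for fixed matrices $A$ and $B$. A chain can be lengthened by leading zeros. So it suffices to show that a chain of length $k>K$ can be replaced by one of length $k-1$ whose last support contains $\operatorname{supp}w_k$.

First replace each $w_t$ by $w_1+\dots+w_t$. The result is a sum of delayed copies of the chain, and is again a chain. Now the supports $U_t=\operatorname{supp}w_t$ increase with $t$, and $U_k$ contains the original last support. There are at most $s$ strict increases. Since $k>(s+1)^2$, there is an index $a$ with $a+s+1\le k$ and $U_a=U_{a+s+1}$.

Consider the subspaces of $\mathbb Q^s$ given by $V_0=\{0\}$ and
$$V_{j+1}=\{z\mid \operatorname{supp}z\subseteq U_a\text{ and }Az+Bz'=0\text{ for some }z'\in V_j\}.$$
By induction, $V_j\subseteq V_{j+1}$. Once two consecutive spaces agree, the sequence is constant. Counting dimensions gives $V_j=V_s$ for all $j\ge s$.

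The vectors $w_1,\dots,w_{a+s+1}$ have support in $U_a$, so $w_{a+s+1}\in V_{a+s+1}=V_s$. Hence there are vectors
$$z_a=0,\ z_{a+1},\ \dots,\ z_{a+s}=w_{a+s+1}$$
that have support in $U_a$ and satisfy (1), possibly with negative entries. Extend them by $z_t=0$ for $t<a$ and by $z_t=w_{t+1}$ for $a+s<t\le k-1$. Then $z_0,\dots,z_{k-1}$ satisfies (1).

Put $w'_t=z_t+Mw_t$ for $0\le t\le k-1$, where $M$ is a large positive integer. This sequence also satisfies (1). Negative entries of $z_t$ occur only for $a<t<a+s$ and only in $U_a=U_t$, where $w_t$ is positive. So for large $M$, each $w'_t$ is nonnegative. Its support is $U_t$ for $t<a+s$, and $U_{t+1}$ for $t\ge a+s$. These are supports of solutions, so the implications hold. Thus $w'$ is a chain of length $k-1$ with last support $U_k$. ∎

We can now assemble the algorithm.

*Proof of Theorem 1.* Choose $K$ as in Lemma 6 for the larger of the systems for $\Phi_x$ and $\Phi_y$. We claim that the instance is positive if and only if, for some $c\in\{x,y\}$, there is a marking $m'$ with
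$$0\;\;(\Phi_c^K;R_0)\;\;m'\qquad\text{and}\qquad m'(q_f)>0.$$
The condition is sufficient by Lemma 2.

Conversely, take a run from $0$ to a marking that is positive on $q_f$. Cut it after its last test, or at its start if it has no tests. The marking $m$ at the cut has $m(c)=0$ for some $c\in\{x,y\}$. By Lemmas 5 and 6, we have $0\;\Phi_c^K\;\tilde m$ for some $\tilde m$ whose support contains that of $m$. After scaling, $\tilde m\ge m$. The rest of the run has no tests, so it can be executed from $\tilde m$. This proves the claim.

The system for $\Phi_c^K;R_0$ has polynomial size, so Lemma 3 decides the condition in polynomial time.

For hardness, we reduce from the value problem for monotone circuits of fan-in two, which is P-complete [11]. Use a counter for each gate, one more counter $h$, and a state $q$. The following paths lead from $q_{in}$ to $q$:

- $\mathsf{inc}(g)$ for each true input $g$;
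- $\mathsf{dec}(g_1)\,\mathsf{dec}(g_2)\,\mathsf{inc}(g)$ for each gate $g=g_1\wedge g_2$;
- $\mathsf{dec}(g_1)\,\mathsf{inc}(g)$ and $\mathsf{dec}(g_2)\,\mathsf{inc}(g)$ for each gate $g=g_1\vee g_2$.

With $o$ the output gate and $q'$ a new state, add the edges $(q_{in},\mathsf{dec}(o),q')$, $(q',\mathsf{inc}(h),q')$, $(q',\tau,q_f)$, and $(q,\mathsf{dec}(h),q_f)$.

Only counters of true gates can become positive. So $q_f$ is unreachable if $o$ is false. If $o$ is true, use one process for each node of a proof tree for $o$. These processes end in $q$. One more process enters $q'$ and increments $h$ often enough for all processes to reach $q_f$. ∎

The hardness proof uses many untested counters. For protocols with two counters in total, we claim only the upper bound.

## 4 Synchronization

The second problem requires every process to finish. As in [16], the final values of the counters are arbitrary.

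> *Synchronization*
> **Input:** A protocol $\mathcal P$.
> **Question:** Is there a reachable configuration with all processes in $q_f$?

**Theorem 7.** *Synchronization is P-complete for protocols with at most one tested counter. It is undecidable for protocols with two counters.*

The first statement follows from Section 3. If only $x$ is tested, cutting a run after its last test shows that $0\to^*m$ holds exactly when $0\;(R_x;R_0)\;m$. We add the equations $m(q)=0$ for all $q\in Q\setminus\{q_f\}$ and use Lemma 3 to check whether $m(q_f)$ can be positive. This is correct by Lemma 2. The circuit reduction above also proves hardness for *Synchronization*.

For undecidability, we go through a problem on words. A word $u=u_0u_1\cdots u_{\ell-1}$ over $\mathbb Z^d$ is read as an infinite sequence by padding it with zeros on the right. Words are added position by position.

> *Zero Sum*
> **Input:** A finite automaton for a language $L$ over a finite subset of $\mathbb Z^d$.
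> **Question:** Is there a nonempty finite family of words from $L$, repetitions allowed, whose sum is zero?

**Lemma 8.** *Zero Sum reduces to Synchronization for protocols with two counters.*

Each process will read one word backwards and spend two tests on each letter. A process that falls behind, or finishes early, holds a surplus of tokens during the tests it misses. We show that nothing can compensate for this surplus.

*Proof.* Replacing each letter by the list of its $d$ entries preserves regularity and the answer. So let $d=1$. We also append the letter $0$ to every word, which changes no sum. Choose an integer $H$ larger than the absolute value of every letter. For a letter $b$, define
$$\varphi(b)=\mathsf{dec}(x)^{H-b}\ \mathsf{zero}(x)\ \mathsf{inc}(x)^{H-b}\ \ \mathsf{dec}(y)^{H+b}\ \mathsf{zero}(y)\ \mathsf{inc}(y)^{H+b}.$$
The sequences
$$\mathsf{inc}(x)^H\ \mathsf{inc}(y)^H\ \varphi(u_{\ell-1})\cdots\varphi(u_1)\,\varphi(u_0)\qquad(u_0\cdots u_{\ell-1}\in L)$$
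form a regular language. Let $\mathcal P$ be a protocol whose paths from $q_{in}$ to $q_f$ carry exactly these sequences, ignoring $\tau$.

The *balance* of a process on a counter is the number of its increments minus the number of its decrements so far. The value of a counter is the sum of all balances on it. Before and after each $\varphi(b)$, a process has balance $H$ on both counters. At the $x$-test in $\varphi(b)$, its balance on $x$ is $b$. At the $y$-test, its balance on $y$ is $-b$.

Assume first that a family of words sums to zero. Use one process per word, and go through the positions $t$ from the largest down to $0$. At position $t$, the processes whose words have length $t+1$ execute their initial increments and become active. Then all active processes execute $\varphi(u_t)$ together, completing each of its six parts before anyone starts the next. Their letters $u_t$ sum to zero. So the decrements bring the respective counter exactly to zero, and the tests succeed. After position $0$, all processes can be in $q_f$.

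Conversely, consider a run that brings all processes to $q_f$. Every process starts with an $x$-test and ends with a $y$-test. The blocks of the run can therefore be numbered $1,\dots,2K$, with odd blocks testing $x$ and even blocks testing $y$. Let *moment $i$* be the time just after the last test of block $i$. Let $g_p(i)$ be the balance of process $p$ at moment $i$ on the counter tested in that block. Then
$$\sum_p g_p(i)=0\qquad(1\le i\le 2K).\tag{2}$$

Fix a process $p$ with word $u_0\cdots u_{\ell-1}$. Its tests lie in blocks $i_1<\dots<i_{2\ell}$, where $i_j$ has the same parity as $j$. Let $s_j$ be its balance on the tested counter at its own $j$-th test. The sequence $s_1,\dots,s_{2\ell}$ is $u_{\ell-1},-u_{\ell-1},\dots,u_0,-u_0$. Hence $\sum_js_j=0$ and $|s_j|<H$. We bound the values $g_p(i)$ in four cases.

1. For $i<i_1$, the process has not yet made a test. Since $u_{\ell-1}=0$, its balances are nonnegative, and $g_p(i)\ge0$.

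2. At moment $i_j$, it has made test $j$ but no later test. In this period, it does not decrement the counter of test $j$. So $g_p(i_j)\ge s_j$.

3. Consider the blocks strictly between $i_j$ and $i_{j+1}$. Let $c$ be the counter of test $j$ and $c'$ the other counter. These blocks split into consecutive pairs, each a $c'$-block followed by a $c$-block. Between its two tests, $p$ first raises its balance on $c$ from $s_j$ to $H$, keeping balance $H$ on $c'$. It then lowers its balance on $c'$ to $s_{j+1}$, keeping balance $H$ on $c$. At the first moment of a pair, either the balance on $c'$ is still $H$, or the balance on $c$ has reached $H$ and remains there until the second moment. So one of the two values of $g_p$ is $H$, and the other exceeds $-H$. Each pair has a positive sum.

4. The blocks after $i_{2\ell}$ split into pairs, each an $x$-block followed by a $y$-block. Here the balance of $p$ on $x$ is $H$, and its balance on $y$ exceeds $-H$. Again each pair has a positive sum.

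Together, these give $\sum_ig_p(i)\ge\sum_js_j=0$. By (2), the sum of the left-hand sides over all processes is zero. So equality holds for every $p$. This excludes the pairs in cases 3 and 4, and makes the inequalities in cases 1 and 2 tight. Thus
$$i_j=2K-2\ell+j,\qquad g_p(i_j)=s_j,\qquad g_p(i)=0\ \text{ for } i<i_1.$$
For $0\le t<K$, the value $g_p(2K-1-2t)$ is therefore the entry at position $t$ of the padded word of $p$. No word is longer than $K$. By (2), the words sum to zero. ∎

To prove *Zero Sum* undecidable, we express a Minsky machine as a piecewise linear map. For an integer matrix $W\in\mathbb Z^{r\times r}$, let $f_W(v)=\max(0,Wv)$, taken componentwise.

**Lemma 9.** *Given $W\in\mathbb Z^{r\times r}$ and $a\in\mathbb N^r$, it is undecidable whether $f_W^t(a)=0$ for some $t$.*

*Proof.* Consider a deterministic machine with two counters. An *increment* location raises a counter and jumps to its successor. A *test* location jumps to a zero successor if its counter is zero, and otherwise decrements the counter and jumps to a nonzero successor. There is one halting location. Halting from empty counters is undecidable [14]. We may assume that the machine empties both counters before it halts.

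We encode a configuration by a vector with the following coordinates. The counter values are $n_1$ and $n_2$. For each location $k$, the bit $s_k$ says whether $k$ is current. For each test location $k$, the bit $z_k$ says whether $k$ is current and its counter is zero.

The next values $n'_i$ and $s'_k$ are linear forms in these coordinates. Start from $n'_i=n_i$ and $s'_k=0$. An increment location $k$ adds $s_k$ to its counter and to the bit of its successor. A test location $k$ adds $z_k$ to the bit of its zero successor. It also adds $s_k-z_k$ to the bit of its nonzero successor and subtracts $s_k-z_k$ from its counter. The halting location contributes nothing. Finally, $z'_k=\max(0,s'_k-n'_i)$, where $i$ is the counter tested at $k$.

Take the forms $n'_i$, $s'_k$, and $s'_k-n'_i$ as the rows of $W$. Then $f_W$ maps the code of a non-halting configuration to the code of its successor. It maps the code of the halting configuration to $0$. No code is $0$, so it suffices to let $a$ encode the initial configuration. ∎

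Sums of words can express the linear inequalities $v'\ge0$ and $v'\ge Wv$. They cannot directly express that one of the two is tight in each coordinate. We obtain tightness from optimality. After damping $W$, the orbit of $a$ is the solution of these inequalities with the least total sum. Optimality can in turn be certified by a dual solution of equal value, which is again a linear condition.

**Lemma 10.** *Given $W$ and $a$, one can construct an instance of Zero Sum that is positive if and only if $f_W^t(a)=0$ for some $t$.*

*Proof.* Let $\omega=\max_i\sum_j|W_{ji}|$ and $\lambda=2\omega+1$. Thus $\|W^\top\mu\|_\infty\le\omega\|\mu\|_\infty$ for every vector $\mu$.

Letters are triples in $\mathbb Z^r\times\mathbb Z^r\times\mathbb Z$, and $o$ denotes the zero letter. The language $L$ consists of the following words, for $1\le i\le r$. The last column names the multiplicity of the word in a family.

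| Word | Range | Multiplicity |
|---|---|---|
| $(\lambda e_i,0,1)\,(-We_i,0,0)$ | | $v_0(i)$ |
| $(0,0,1)\,o^{t-1}\,(\lambda e_i,0,0)\,(-We_i,0,0)$ | $t\ge1$ | $v_t(i)$ |
| $o^t\,(-e_i,0,0)$ | $t\ge0$ | $\sigma_t(i)$ |
| $(0,\lambda e_i,-a(i))$ | | $\mu_0(i)$ |
| $o^{t-1}\,(0,-W^\top e_i,0)\,(0,\lambda e_i,0)$ | $t\ge1$ | $\mu_t(i)$ |
| $o^t\,(0,e_i,0)$ | $t\ge0$ | $\rho_t(i)$ |
| $(-a,-\mathbf 1,0)\,(0,-\mathbf 1,0)^t$ | $t\ge0$ | $\nu_t-\nu_{t+1}$ |

The language is regular. A finite family corresponds to sequences $v_t,\sigma_t,\mu_t,\rho_t\in\mathbb N^r$ and a nonincreasing sequence $\nu_t\in\mathbb N$, all eventually zero. Reading off the three components, its sum is zero exactly when
$$\lambda v_0-\sigma_0=\nu_0a,\qquad \lambda v_t-\sigma_t=Wv_{t-1}\quad(t\ge1),\tag{3}$$
$$\lambda\mu_t-W^\top\mu_{t+1}+\rho_t=\nu_t\mathbf 1\quad(t\ge0),\tag{4}$$
$$\sum_t\mathbf 1^\top v_t=a^\top\mu_0.\tag{5}$$
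These equations are homogeneous, so nonnegative rational solutions can be scaled to integer ones.

We first derive an identity from (3) and (4). Put
$$\bar\rho_t=\nu_0\mathbf 1-\lambda\mu_t+W^\top\mu_{t+1}=\rho_t+(\nu_0-\nu_t)\mathbf 1\ \ge\ 0.$$
Regrouping a finite sum gives
$$\sum_{t\ge0}v_t^\top(\lambda\mu_t-W^\top\mu_{t+1})=\lambda\,\mu_0^\top v_0+\sum_{t\ge1}\mu_t^\top(\lambda v_t-Wv_{t-1}).$$
Substituting the definition of $\bar\rho_t$ on the left and (3) on the right, we obtain
$$\nu_0\Big(\sum_t\mathbf 1^\top v_t-a^\top\mu_0\Big)=\sum_t\big(v_t^\top\bar\rho_t+\mu_t^\top\sigma_t\big).\tag{6}$$

Assume that a nonempty family sums to zero. Let $\beta$ be the largest entry of any $\mu_t$. By (4), $\lambda\beta\le\nu_0+\omega\beta$, and so $\beta\le\nu_0/(\omega+1)$.

If $\nu_0=0$, then all $\nu_t$ and $\mu_t$ vanish. Equations (4), (5), and (3) then force all $\rho_t$, $v_t$, and $\sigma_t$ to vanish, and the family is empty. Hence $\nu_0>0$.

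By (5), the right-hand side of (6) is zero. All its terms are nonnegative, so each one is zero. Fix $t$ and $i$. If $\mu_t(i)>0$, then $\sigma_t(i)=0$. If $\mu_t(i)=0$, then $\bar\rho_t(i)\ge\nu_0-\omega\beta>0$, and so $v_t(i)=0$. In both cases, one of $v_t(i)$ and $\sigma_t(i)$ is zero. Thus (3) says
$$\lambda v_0=\nu_0a,\qquad\lambda v_t=\max(0,Wv_{t-1}).$$
It follows that $v_t=\nu_0\lambda^{-t-1}f_W^t(a)$. Since $v_t$ is eventually zero, the orbit of $a$ reaches zero.

Conversely, assume $f_W^T(a)=0$. Put $\nu_t=1$ for $t\le T$ and $\nu_t=0$ for $t>T$. Let $v_t=\lambda^{-t-1}f_W^t(a)$, and define $\sigma_t$ by (3). Both sequences are nonnegative and eventually zero, and $v_t(i)>0$ implies $\sigma_t(i)=0$.

Put $\mu_t=0$ for $t\ge T$. For $t=T-1,\dots,0$, define
$$\mu_t(i)=\begin{cases}\big(1+(W^\top\mu_{t+1})(i)\big)/\lambda&\text{if }v_t(i)>0,\\ 0&\text{otherwise.}\end{cases}$$
Backward induction gives $0\le\mu_t(i)\le1/(\omega+1)$. Indeed, the bound for $t+1$ yields $|(W^\top\mu_{t+1})(i)|\le\omega/(\omega+1)<1$, and $(1+\omega/(\omega+1))/\lambda=1/(\omega+1)$.

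Define $\rho_t$ by (4). For $t\le T$, the entry $\rho_t(i)=\bar\rho_t(i)$ is zero if $v_t(i)>0$, and positive otherwise. For $t>T$, both $\rho_t$ and $v_t$ are zero. Moreover, $\mu_t(i)>0$ implies $v_t(i)>0$ and hence $\sigma_t(i)=0$. So every term on the right of (6) vanishes, and (5) holds. Clearing denominators yields a nonempty family with sum zero. ∎

By Lemmas 9 and 10, *Zero Sum* is undecidable. Lemma 8 transfers this to *Synchronization* with two counters, which completes the proof of Theorem 7.

## 5 Reachability with Three Counters

Theorem 1 shows that two tested counters do not let a single process confirm that all others have finished. We now show that one more counter does.

**Theorem 11.** *Reachability is undecidable for protocols with three counters.*

The additional counter records how many processes have started but not yet finished.

**Lemma 12.** *Synchronization for protocols with $k$ counters reduces to Reachability for protocols with $k+1$ counters.*

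*Proof.* Given $\mathcal P$, add a counter $z$, new states $q'_{in}$, $q'$, and $q'_f$, and the edges
$$(q'_{in},\mathsf{inc}(z),q_{in}),\qquad(q_f,\mathsf{dec}(z),q'),\qquad(q',\mathsf{zero}(z),q'_f).$$
The new initial state is $q'_{in}$, and the new final state is $q'_f$.

Suppose that a run of $\mathcal P$ brings all processes to $q_f$. In the new protocol, all processes increment $z$, execute this run, and decrement $z$. One of them then passes the test and reaches $q'_f$.

Conversely, suppose that $q'_f$ is reached, and consider the run up to its first $z$-test. At this point, $z$ equals the number of processes in states of $\mathcal P$, and this number is zero. Hence every process that has left $q'_{in}$ is in $q'$, and there is at least one such process. Keep only these processes and delete their operations on $z$. The result is a run of $\mathcal P$ from an initial configuration that ends with all processes in $q_f$. ∎

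Theorem 11 follows from Theorem 7 and Lemma 12 with $k=2$. Unused counters can always be added, so the classification covers every fixed number $k$ of counters. *Reachability* is in P for $k\le2$ and undecidable for $k\ge3$. *Synchronization* is in P for $k=1$ and undecidable for $k\ge2$.
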